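\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[raggedright,small,bf]{titlesec}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\jq}{\langle q\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\les}{\lesssim}

\title{A short proof of scattering from infinity\\ for semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lindblad and Schlue that a system of semilinear wave equations satisfying the null condition has a global solution with prescribed small radiation field, and that this solution inherits the decay of the radiation field at spacelike infinity. Their results for the homogeneous equation and for a weak null model follow from the same argument. The proof uses the energy identity with the weight $1+2t+|x|$ and the positivity of the backward fundamental solution. It needs no Morawetz estimate, no second order expansion and no approximation by problems at finite time. It also requires fewer derivatives and allows slower decay of the data.
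\end{abstract}

\section{Introduction}

In this paper we construct solutions of semilinear wave equations from their radiation field. Lindblad and Schlue \cite{LS23} showed that under the null condition every small and suitably decaying radiation field is attained by a global solution with corresponding spatial decay. We prove their theorem by one contraction argument, followed by one integration of the equation.

We begin with the homogeneous equation
\begin{equation}\label{eq:hom}
\Box\psi=0,\qquad \Box=-\pa_t^2+\triangle_x,\qquad x\in\R^3 .
\end{equation}
As in \cite{LS23}, the estimates concern $t\ge0$, and \emph{global} means defined for all $t\geq0$. We write
\[
r=|x|,\qquad \omega=x/r,\qquad q=r-t,\qquad \jq=\sqrt{1+q^2},\qquad \rho=1+2t+r .
\]
Thus $\rho$ is comparable to $\langle t+r\rangle$, and $\jq\le\rho$. We say that $\psi$ has the \emph{radiation field} $F(q,\omega)$ if $r\psi$, as a function of $(q,\omega)$ at time $t$, tends to $F$ in $L^1_{\rm loc}(\R\times\Sp)$ as $t\to\infty$. The data are measured in the norms of \cite{LS23},
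\[
\|F\|_{N,\gamma-1/2}^2=\sum_{k+|\alpha|\le N}\int_\R\int_{\Sp}\big|(\jq\pa_q)^k\pa_\omega^\alpha F\big|^2\jq^{2\gamma-1}\ud S(\omega)\ud q ,
\]
where $\pa_\omega^\alpha$ is a product of $|\alpha|$ rotation fields.

Let $Z^I$ be a product of $|I|$ of the vector fields $\pa_t$, $\pa_i$, $\Omega_{ij}=x_i\pa_j-x_j\pa_i$, $\Omega_{0i}=x_i\pa_t+t\pa_i$ and $S=t\pa_t+r\pa_r$. For solutions we use the norms of \cite{LS23} on time slices, and also norms on spheres:
\[
\|f(t,\cdot)\|_{k,s-1}=\sum_{|I|\le k}\|\jq^{s-1}Z^If(t,\cdot)\|_{L^2(\R^3)},\qquad
[f]_k(t,r)=\sum_{|I|\le k}\|(Z^If)(t,r\,\cdot)\|_{L^2(\Sp)} .
\]
Fix a smooth function $\chi$ which equals $1$ on $[0,1/8]$ and $0$ on $[1/4,\infty)$. When no argument is shown, $\chi$ stands for $\chi(\jq/r)$.

\begin{theorem}\label{thm:hom}
Let $0<\gamma<1$, $k\ge0$ and $\|F\|_{k+3,\gamma-1/2}<\infty$. Then \eqref{eq:hom} has exactly one locally integrable solution with radiation field $F$. With $\psi_0=\chi F(q,\omega)/r$ it satisfies
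\begin{align}
[\psi-\psi_0]_k&\les \rho^{-1-\gamma}\,\|F\|_{k+3,\gamma-1/2},\label{eq:hom:rem}\\
\|\psi(t,\cdot)\|_{k,s-1}&\les\|F\|_{k+3,\gamma-1/2}\qquad(t\ge0,\ s<\gamma+1/2).\label{eq:hom:L2}
\end{align}
\end{theorem}

This contains \cite[Theorem 1.1]{LS23}, where $1/2<\gamma<1$ and $1\le s<\gamma+1/2$. The solution extends to $t<0$ by solving the Cauchy problem. The pointwise decay, which is obtained in \cite{LS23} with any exponent $\gamma'<\gamma$, holds with $\gamma$ itself:

\begin{cor}\label{cor:hom}
The solution of Theorem~\ref{thm:hom} satisfies
\[
\rho\jq^{\gamma}|Z^I\psi|+\rho^{1+\gamma}|Z^I(\psi-\psi_0)|\les\|F\|_{|I|+5,\gamma-1/2}.
\]
\end{cor}

\subsection{Semilinear problems}

\subsubsection{Systems with the null condition}

A \emph{null form} is a bilinear form on $\R^{3+1}$ with constant coefficients which vanishes on $(\xi,\xi)$ for every null covector $\xi$. For $u$ with values in $\R^d$ we consider
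\begin{equation}\label{eq:null}
\Box u=Q(\pa u,\pa u),\qquad Q^a(\pa f,\pa h)=\sum_{b,c}Q^a_{bc}(\pa f^b,\pa h^c),
\end{equation}
where each $Q^a_{bc}$ is a null form. This includes the system $\Box\psi=Q(\pa\psi,\pa\phi)$, $\Box\phi=\widetilde Q(\pa\psi,\pa\phi)$ of \cite{LS23}. As there, we allow a mass $M\in\R^d$ in the exterior. Let $\chi_e(q)$ be smooth, equal to $0$ for $q\le1$ and to $1$ for $q\ge2$, and set
\begin{equation}\label{eq:U}
u_0=\frac{\chi F(q,\omega)}{r},\qquad u_e=\frac{M\chi_e(q)}{r},\qquad U=u_0+u_e,\qquad D_n=\|F\|_{n,\gamma-1/2}+|M| .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:null}
Let $0<\gamma<1$ and $N\ge6$. There is $\varepsilon>0$ such that if $D_N<\varepsilon$, then \eqref{eq:null} has a global $C^2$ solution $u$ with radiation field $F+M\chi_e$, which for all $6\le n\le N$ satisfies
\begin{align}
[u-U]_{n-3}&\les \rho^{-1-\gamma}D_n,\label{eq:null:rem}\\
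\|(u-u_e)(t,\cdot)\|_{n-3,s-1}&\les D_n\qquad(t\ge0,\ s<\gamma+1/2).\label{eq:null:L2}
\end{align}
It is the only $C^2$ solution with this radiation field for which
\begin{equation}\label{eq:class}
\sum_{|I|\le1}|Z^Iu|\le\delta\rho^{-1},
\end{equation}
where $\delta>0$ depends only on $Q$.
\end{theorem}

Taking $M=0$ and $n=k+6$ gives \cite[Theorem 1.2]{LS23}, with $k+3$ derivatives of the solution in place of $k+1$, and with $0<\gamma<1$ in place of $1/2<\gamma<1$.

\subsubsection{A system with the weak null condition}

The last model of \cite{LS23} is
\begin{equation}\label{eq:weak}
\Box\psi=Q(\pa\psi,\pa\psi),\qquad\Box\varphi=(\pa_t\psi)^2 .
\end{equation}
In general $\varphi$ has a radiation field only after a term generated by the source has been subtracted. With a prime denoting $\pa_q$, let $\Psi$ be any fixed solution, for instance a forward solution, of
\begin{equation}\label{eq:Psi}
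\Box\Psi=P^2,\qquad P=-\frac{\chi F'+M\chi_e'}{r}.
\end{equation}

\begin{theorem}\label{thm:weak}
Let $k\geq0$, $n=\max(k+4,7)$, and let $\psi$ be the solution given by Theorem~\ref{thm:null} with $d=1$ and $N\ge n$. If $\|G\|_{k+3,\gamma-1/2}<\infty$, there is exactly one solution $\varphi$ of the second equation in \eqref{eq:weak} such that $\varphi-\Psi$ has radiation field $G$. It satisfies
\begin{equation}\label{eq:weak:rem}
[\varphi-\Psi-\chi G/r]_k\les\rho^{-1-\gamma}\big(D_n^2+\|G\|_{k+3,\gamma-1/2}\big).
\end{equation}
\end{theorem}

The refined statements in \cite[Propositions 6.1 and 7.1]{LS23} are formulated in terms of second order expansions. We deduce their remainder estimates in Section~\ref{sec:second}, which is not used in the proofs of the theorems above.

\subsection{The two estimates from infinity}

The proof in \cite{LS23} rests on a fractional Morawetz estimate. That estimate requires $\rho^s\Box v\in L^1_tL^2_x$ for the remainder $v$, with $s\ge1$, and this fails for a source of size $r^{-3}$ along the light cone. The error of the leading term $U$ has exactly this size. It is therefore removed in \cite{LS23} by a second term in the expansion, which solves a nonlinear transport equation. The solution is then obtained as a limit of solutions with data at time $T$.

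We keep the $r^{-3}$ error, and treat existence and spatial decay separately. Let $A$ denote convolution with the backward fundamental solution of $\Box$. For existence we use
\begin{equation}\label{eq:intro:energy}
\sup_t\|\pa Ag\|_{L^2_x}+\|\pa Ag\|_{L^2_{t,x}}\les\|\rho g\|_{L^2_{t,x}} .
\end{equation}
The right side is finite for the error of $U$. The weight $\rho$ is exactly what the Klainerman--Sobolev inequality gains on a quadratic term, so $g=\Box(u-U)$ can be found by contraction. For decay we use
\begin{equation}\label{eq:intro:decay}
r[g]_k\le\rho^{-2}\jq^{-\gamma}\quad\Longrightarrow\quad[Ag]_k\les\rho^{-1-\gamma}.
\end{equation}
This implication gains no derivative, so it cannot drive the iteration. However, by the null condition the fixed point already satisfies its hypothesis, and a single application gives the theorem.

\subsection{Relation to other work}

Radiation fields, and the linear scattering theory in the energy space, are due to Friedlander \cite{F80}. The formulation of the problem, the norms of the data, and the functions $U$ and $\Psi$ are taken from \cite{LS23}. The method of that paper was extended to the Maxwell--Klein--Gordon system by He \cite{He}. Yu \cite{Yu} constructs solutions from infinity for general quasilinear systems with smooth profiles, but the decay obtained there for $r>2t$ is only $r^{-1/2}$. Kadar and Kehrberger \cite{KK} develop a scattering theory near spacelike infinity.

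The tools used here are known, and the simplification lies in their combination. Multipliers whose weight produces a positive spacetime term appear in related problems in Hintz and Vasy \cite{HV} and, for a backward problem, in Dai, Mei, Wei and Yang \cite{DMWY}. Comparison with radial solutions goes back to John \cite{J79}. The closest precedent for \eqref{eq:intro:decay} is the later paper of Lindblad and Schlue \cite{LS25}, where remainders of second order expansions for linear equations with sources are estimated with the backward fundamental solution. Averaging over rotations to estimate angular norms is also a known device, see \cite{MNNO}. Finally, it is standard in long range scattering to solve for the correction to a profile by contraction from $t=\infty$, see \cite{O91}.

\section{Energy estimates}

Implicit constants may depend on $\gamma$, $s$, $Q$, the cutoffs and the number of derivatives. Derivatives are weak derivatives. We write $|\pa v|^2=(\pa_tv)^2+|\nabla v|^2$, and $L^2(t>T)$ for the spacetime $L^2$ norm over $(T,\infty)\times\R^3$.

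\subsection{A space-time estimate from infinity}

\begin{prop}\label{prop:energy}
If $v$ is smooth and has bounded support in $t\ge0$, then for all $T\ge0$
\begin{equation}\label{eq:energy}
\|\rho^{1/2}\pa v(T,\cdot)\|_{L^2(\R^3)}+\|\pa v\|_{L^2(t>T)}\le4\|\rho\,\Box v\|_{L^2(t>T)} .
\end{equation}
\end{prop}

\begin{proof}
Let $e=|\pa v|^2/2$, so that $\pa_te=\operatorname{div}(\pa_tv\,\nabla v)-\pa_tv\,\Box v$. Since $\pa_t\rho=2$, $\nabla\rho=\omega$ and $|\pa_tv\,\pa_rv|\le e$,
\[
\frac{\mathrm d}{\mathrm dt}\int\rho e\ud x=\int\big(2e-\pa_tv\,\pa_rv-\rho\,\pa_tv\,\Box v\big)\ud x\ge\int\big(e-\rho\,\pa_tv\,\Box v\big)\ud x .
\]
Integration over $(T,\infty)$ gives
\[
\|\rho^{1/2}\pa v(T,\cdot)\|_{L^2}^2+\|\pa v\|_{L^2(t>T)}^2\le2\|\pa v\|_{L^2(t>T)}\|\rho\,\Box v\|_{L^2(t>T)},
\]
and \eqref{eq:energy} follows.
\end{proof}

\subsection{Estimates for bilinear forms}

We quote the following standard facts, due to Klainerman; see \cite[Chapter VI]{H97} or \cite[Chapter II]{Sogge}. The commutator of $Z$ and $\pa$ is a combination of the $\pa$'s with constant coefficients, and
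\begin{equation}\label{eq:KS}
\jq|\pa f|\les\sum_{|I|=1}|Z^If|,\qquad \rho\,|f(t,x)|\les\sum_{|I|\le2}\|Z^If(t,\cdot)\|_{L^2(\R^3)} .
\end{equation}
If $Q$ is a null form, then $ZQ(\pa f,\pa h)-Q(\pa Zf,\pa h)-Q(\pa f,\pa Zh)$ is again a null form in $(\pa f,\pa h)$, and
\[
\rho\,|Q(\pa f,\pa h)|\les\sum_{|I|=1}\big(|Z^If||\pa h|+|\pa f||Z^Ih|\big).
\]
Together these give
\begin{equation}\label{eq:Qpoint}
|Z^IQ(\pa f,\pa h)|\les\rho^{-1}\jq^{-1}\sum_{\substack{|J|,|K|\ge1\\|J|+|K|\le|I|+2}}|Z^Jf||Z^Kh| .
\end{equation}
The Sobolev inequality on the unit sphere, written with the rotation fields, gives
\begin{equation}\label{eq:sphere}
|Z^If(t,r\omega)|\les[f]_{|I|+2}(t,r).
\end{equation}
Let $e_m[f](t)=\sum_{|I|\le m}\|\pa Z^If(t,\cdot)\|_{L^2(\R^3)}$.

\begin{lemma}\label{lem:bilinear}
We have $[\pa f]_m\les\jq^{-1}[f]_{m+1}$ and
\begin{align}
\sum_{|I|\le m}\|\rho\,Z^IQ(\pa f,\pa h)(t,\cdot)\|_{L^2(\R^3)}&\les e_m[f](t)\,e_m[h](t)&&(m\ge3),\label{eq:bil}\\
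[fh]_m&\les[f]_m[h]_m&&(m\ge3),\label{eq:prod}\\
[Q(\pa f,\pa h)]_m&\les\rho^{-1}\jq^{-1}[f]_l[h]_l&&\big(l\ge\max(m+1,\lfloor m/2\rfloor+3)\big).\label{eq:Qsphere}
\end{align}
In particular \eqref{eq:Qsphere} holds with $l=m+1$ when $m\ge3$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:KS}. In the Leibniz expansions of \eqref{eq:bil} and \eqref{eq:prod}, one factor carries at most $\lfloor m/2\rfloor\le m-2$ vector fields. We bound this factor in $L^\infty$, by \eqref{eq:KS} or \eqref{eq:sphere} respectively, and the other one in $L^2$. In \eqref{eq:Qpoint} with $|I|\le m$, both factors carry at most $m+1$ vector fields, and one carries at most $\lfloor m/2\rfloor+1$. Applying \eqref{eq:sphere} to that one gives \eqref{eq:Qsphere}.
\end{proof}

\section{Decay estimates}

\subsection{The backward fundamental solution}

We define
\[
Ag(t,x)=-\frac1{4\pi}\int_{\R^3}\frac{g(t+|y|,x+y)}{|y|}\ud y .
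\]
Call $g$ \emph{admissible} if $\iint_{|q|\le R}r[g]_0\ud r\ud t<\infty$ for every $R$. Let $Y_m$ be the Banach space with norm
\[
\|g\|_{Y_m}=\sum_{|I|\le m}\|\rho Z^Ig\|_{L^2(t>0)} .
\]
Elements of $Y_0$ are admissible, by the Cauchy--Schwarz inequality.

\begin{prop}\label{prop:means}
Suppose that $Z^Ig$ is admissible for $|I|\le m$. Then $\Box Ag=g$, and $Z^IAg=A\widehat Z^Ig$ for $|I|\le m$, where $\widehat S=S+2$ and $\widehat Z=Z$ for the other fields. Moreover
\begin{equation}\label{eq:means}
[Ag]_m(t,r)\les\frac1r\iint_{\mathcal D(t,r)}r'[g]_m(t',r')\ud r'\ud t',
\end{equation}
where $\mathcal D(t,r)=\{t'+r'\ge t+r,\ -t-r\le r'-t'\le r-t\}$.
\end{prop}

\begin{proof}
For a rotation $O$ we have $Ag(t,Ox)=-\frac1{4\pi}\int g(t+|y|,O(x+y))|y|^{-1}\ud y$. The $L^2$ norm of $f(t,Ox)$ in $O\in SO(3)$ is a fixed multiple of $[f]_0(t,|x|)$. Hence, by Minkowski's inequality,
\[
[Ag]_0(t,r)\le\frac1{4\pi}\int[g]_0(t+|y|,|x+y|)\frac{\mathrm dy}{|y|}
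=\frac1{2r}\int_0^\infty\!\int_{|r-\tau|}^{r+\tau}r'[g]_0(t+\tau,r')\ud r'\ud\tau .
\]
In the last step we used the variables $\tau=|y|$ and $r'=|x+y|$. This is \eqref{eq:means} for $m=0$. Applied to $|g|$, it shows that the integral defining $Ag$ converges almost everywhere. It also shows that $Ag_j\to Ag$ in $L^1_{\rm loc}$ whenever $g_j\to g$ in the seminorms defining admissibility.

The kernel of $A$ is a fundamental solution which is invariant under rotations and boosts and homogeneous of degree $-2$. So the stated identities hold in $t>0$ when $g$ has bounded support. In general we multiply $g$ by $\chi(|(t,x)|/j)$, whose $Z$-derivatives are bounded uniformly in $j\geq1$, and let $j\to\infty$ by dominated convergence. The identities reduce \eqref{eq:means} to the case $m=0$.
\end{proof}

\begin{cor}\label{cor:A}
\begin{enumerate}
\item[(i)] If $a>0$, $b\ge0$, $b\ne1$ and $r[g]_m\le\rho^{-1-a}\jq^{-b}$, then $[Ag]_m\les\rho^{-a-\min(b,1)}$.
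\item[(ii)] If $g\in Y_m$, then $[Ag]_m\les(r\rho)^{-1/2}\|g\|_{Y_m}$, and $Ag$ has radiation field $0$.
\item[(iii)] If $g\in Y_0$, then \eqref{eq:energy} holds for $v=Ag$. If $g\in Y_m$, then
\[
\|e_m[Ag]\|_{L^\infty_t}+\|e_m[Ag]\|_{L^2_t}\les\|g\|_{Y_m}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Use $t'+r'$ and $q'=r'-t'$ as variables. Since $\rho'=1+2t'+r'\ge1+t'+r'$,
\begin{equation}\label{eq:average}
\frac1r\iint_{\mathcal D(t,r)}{\rho'}^{-1-a}\langle q'\rangle^{-b}\ud r'\ud t'\les\rho^{-a}\cdot\frac1{2r}\int_{-t-r}^{r-t}\langle q'\rangle^{-b}\ud q' .
\end{equation}
The average on the right is $\les\rho^{-\min(b,1)}$. Indeed, if $r\le t/2$ or $t+r\le1$, then $\langle q'\rangle\gtrsim\rho$ on the whole interval. Otherwise $r\gtrsim\rho$, and the integral is $\les\rho^{1-\min(b,1)}$. This proves (i).

By \eqref{eq:average} with $a=1$, $b=0$, we have $\iint_{\mathcal D}{\rho'}^{-2}\les r/\rho$. The Cauchy--Schwarz inequality in \eqref{eq:means} therefore gives the bound in (ii). Only times $t'\ge t$ enter, so $r[Ag]_0\les\|\rho g\|_{L^2(t'>t)}\to0$ as $t\to\infty$.

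If $g$ is smooth with bounded support in $t\ge0$, then so is $Ag$, and Proposition~\ref{prop:energy} applies. Such $g$ are dense in $Y_0$, and by (ii) we may pass to the limit. Applying the result to $Z^IAg=A\widehat Z^Ig$ completes the proof of (iii).
\end{proof}

\subsection{From spheres to time slices}

\begin{lemma}\label{lem:slices}
If $[f]_k\le\rho^{-1}\jq^{-\gamma}$, then $\|f(t,\cdot)\|_{k,s-1}\les1$ for $s<\gamma+1/2$. If $[f]_k\le\rho^{-1-\gamma}$, then $\|f(t,\cdot)\|_{k,s-1}\les\jt^{s-1/2-\gamma}$ for $1/2<s<\gamma+1/2$.
\end{lemma}

\begin{proof}
We have $\|f\|_{k,s-1}^2\les\int_0^\infty\jq^{2s-2}[f]_k^2\,r^2\ud r$. In the first case this is at most $\int\jq^{2s-2-2\gamma}\ud q<\infty$. In the second case use $\rho\ge\jt$ where $|q|\le\jt$, and $\rho\ge\jq$ elsewhere.
\end{proof}

\section{Scattering for the homogeneous equation}

\subsection{The approximate solution}

For a function $H(q,\omega)$ let $\{H\}_m(q)=\sum_{k+|\alpha|\le m}\|(\jq\pa_q)^k\pa_\omega^\alpha H(q,\cdot)\|_{L^2(\Sp)}$. Then
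\begin{equation}\label{eq:Fsup}
\{F\}_m(q)\les\jq^{-\gamma}\|F\|_{m+1,\gamma-1/2}.
\end{equation}
For $m=0$, the function $h=\jq^{2\gamma}\{F\}_0^2$ has infimum $0$, since $\int h\jq^{-1}\ud q<\infty$. Also $\int|h'|\ud q\les\|F\|_{1,\gamma-1/2}^2$, which proves \eqref{eq:Fsup}. For $m>0$ apply this to the derivatives of $F$.

\begin{lemma}\label{lem:profile}
With the notation \eqref{eq:U} we have $\Box u_e=0$ and
\[
[u_0]_m\les\rho^{-1}\{F\}_m,\qquad[\Box u_0]_m\les\rho^{-3}\{F\}_{m+2},\qquad[u_e]_m\les\rho^{-1}|M| .
\]
\end{lemma}

\begin{proof}
Both functions are supported in $W=\{r\ge1,\ t\le2r\}$, where $|q|\le r$ and $\rho\les r$. In the coordinates $(r,q,\omega)$ the first two coordinate fields are $L=\pa_t+\pa_r$ and $\pa_q=-\pa_t$. With $\Omega_i=\sum_j\omega_j\Omega_{ji}$ we have
\begin{gather*}
\pa_i=\omega_i(L+\pa_q)+r^{-1}\Omega_i,\qquad S=rL+q\pa_q,\qquad\Omega_{0i}=(1-q/r)(\omega_irL+\Omega_i)-\omega_iq\pa_q,\\
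\Box f=r^{-1}L(L+2\pa_q)(rf)+r^{-2}\triangle_\omega f .
\end{gather*}
Call a function on $W$ a \emph{symbol} if it is bounded together with all its derivatives along $rL$, $\jq\pa_q$ and $\Omega_{ij}$. Examples are $\omega_i$, $1/r$, $1/\jq$, $q/\jq$, $\chi_e(q)$ and smooth functions of $\jq/r$. Each $Z$ is a combination of $rL$, $\jq\pa_q$ and $\Omega_{ij}$ with symbols as coefficients. So for any symbol $c$,
\begin{equation}\label{eq:symbol}
[c\,r^{-j}H(q,\omega)]_m\les\rho^{-j}\{H\}_m\qquad\text{on }W .
\end{equation}
This gives the bounds for $u_0$ and $u_e$. The formula for $\Box$ gives $\Box u_e=0$ and
\[
\Box u_0=r^{-1}(L+2\pa_q)(F\,L\chi)+r^{-3}\chi\,\triangle_\omega F .
\]
Here $rL\chi$ is a smooth function of $\jq/r$ supported where $1/8\le\jq/r\le1/4$. Thus $r^3\Box u_0$ is a combination of $F$, $\jq F'$ and $\triangle_\omega F$ with symbols as coefficients, and \eqref{eq:symbol} applies again.
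\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
If $v$ is locally integrable in $t>0$, $\Box v=0$, and $v$ has radiation field $0$, then $v=0$. Consequently, if $v$ has radiation field $0$ and $\Box v\in Y_0$, then $v=A\Box v$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\{t>0\})$, and let $h$ solve $\Box h=f$ with vanishing data at $t=0$. By Kirchhoff's formula, $h$ is supported in a set $|q|\le R$, and $|h|+|\pa h|\les\jt^{-1}$. Let $\eta=\eta(t-T)$ be a smooth cutoff, equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. Testing $\Box v=0$ against $\eta h$ gives, for large $T$,
\[
\Big|\iint vf\Big|=\Big|\iint v\,(2\eta'\pa_th+\eta''h)\Big|\les\int_T^{T+1}\!\!\int_{|q|\le R}\int_{\Sp}|rv|\ud S\ud q\ud t .
\]
The right side tends to $0$ as $T\to\infty$, so $v=0$. For the second claim apply the first to $v-A\Box v$, using Corollary~\ref{cor:A}(ii).
\end{proof}

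\subsection{Proof of Theorem~\ref{thm:hom}}

Set $\psi=\psi_0-A\Box\psi_0$. By Lemma~\ref{lem:profile} and \eqref{eq:Fsup},
\[
r[\Box\psi_0]_k\les\rho^{-2}\jq^{-\gamma}\|F\|_{k+3,\gamma-1/2}.
\]
Hence $\Box\psi=0$, and Corollary~\ref{cor:A}(i) with $(a,b)=(1,\gamma)$ gives \eqref{eq:hom:rem}. In particular $\psi$ has radiation field $F$, and $[\psi]_k\les\rho^{-1}\jq^{-\gamma}\|F\|_{k+3,\gamma-1/2}$. Now \eqref{eq:hom:L2} follows from Lemma~\ref{lem:slices}, uniqueness from Lemma~\ref{lem:unique}, and Corollary~\ref{cor:hom} from \eqref{eq:sphere}.\qed

\section{Systems satisfying the null condition}

In this section we prove Theorem~\ref{thm:null}. Fix $6\le n\le N$ and write $m=n-2\ge4$ and $D=D_n\le1$. We will use that
\begin{equation}\label{eq:inY}
[g]_j\le\rho^{-3}h(q)\quad\Longrightarrow\quad\|g\|_{Y_j}^2\les\iint\rho^{-2}h(q)^2\ud t\ud q\les\int\jq^{-1}h(q)^2\ud q .
\end{equation}

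\subsection{Existence}

We look for $u=U+Ag$ with $g\in Y_m$. The equation becomes
\[
g=\mathcal T(g):=Q\big(\pa(U+Ag),\pa(U+Ag)\big)-\Box U .
\]
By Lemma~\ref{lem:profile} and \eqref{eq:Fsup} we have $[U]_{m+1}\les D\rho^{-1}$. Lemmas~\ref{lem:bilinear} and~\ref{lem:profile} then give
\[
[\pa U]_m\les D\rho^{-1}\jq^{-1},\qquad[\mathcal T(0)]_m\les\rho^{-3}\big(D^2\jq^{-1}+\{F\}_n\big).
\]
The first bound implies $e_m[U](t)\les D$ for all $t$. The second implies $\|\mathcal T(0)\|_{Y_m}\le C_0D$, by \eqref{eq:inY} and $\jq^{-1}\le\jq^{2\gamma-1}$.

For $g_1,g_2\in Y_m$,
\[
\mathcal T(g_1)-\mathcal T(g_2)=Q\big(\pa A(g_1-g_2),\pa(U+Ag_1)\big)+Q\big(\pa(U+Ag_2),\pa A(g_1-g_2)\big).
\]
Apply \eqref{eq:bil} at each time, and put $e_m[A(g_1-g_2)]$ in $L^2_t$ and the other factor in $L^\infty_t$. By Corollary~\ref{cor:A}(iii),
\[
\|\mathcal T(g_1)-\mathcal T(g_2)\|_{Y_m}\les\big(D+\|g_1\|_{Y_m}+\|g_2\|_{Y_m}\big)\|g_1-g_2\|_{Y_m}.
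\]
So for small $\varepsilon$ the map $\mathcal T$ is a contraction of the ball $\|g\|_{Y_m}\le2C_0D$. Let $g$ be its fixed point and $u=U+Ag$. Then $u$ solves \eqref{eq:null} and has radiation field $F+M\chi_e$. It is locally in $H^5$ of spacetime, up to $t=0$, and hence it is $C^2$.

\subsection{Decay}

Corollary~\ref{cor:A}(ii) and the bound on $U$ give $[u]_m\les D(r\rho)^{-1/2}$. We insert this in the equation $g=Q(\pa u,\pa u)-\Box U$. By \eqref{eq:Qsphere} at order $m-1\ge3$, Lemma~\ref{lem:profile} and \eqref{eq:Fsup},
\[
r[g]_{m-1}\les D^2\rho^{-2}\jq^{-1}+D\rho^{-2}\jq^{-\gamma}\les D\rho^{-2}\jq^{-\gamma}.
\]
Corollary~\ref{cor:A}(i) now yields $[Ag]_{n-3}\les D\rho^{-1-\gamma}$, which is \eqref{eq:null:rem}. It follows that $[u-u_e]_{n-3}\les D\rho^{-1}\jq^{-\gamma}$, and Lemma~\ref{lem:slices} gives \eqref{eq:null:L2}.

\subsection{Uniqueness}

Let $u$ and $\tilde u$ be $C^2$ solutions which satisfy \eqref{eq:class} and have the same radiation field, and let $v=u-\tilde u$. By \eqref{eq:Qpoint} we have $|\Box v|\les\delta^2\rho^{-3}\jq^{-1}$, so $\Box v\in Y_0$ by \eqref{eq:inY}. Hence $v=A\Box v$ by Lemma~\ref{lem:unique}. Since $\rho|\Box v|\les\delta|\pa v|$, Corollary~\ref{cor:A}(iii) gives
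\[
\|\pa v\|_{L^2(t>0)}\le4\|\rho\,\Box v\|_{L^2(t>0)}\le C\delta\|\pa v\|_{L^2(t>0)}<\infty ,
\]
with $C$ depending only on $Q$. If $C\delta<1$, then $\pa v=0$, and so $v=A\Box v=0$.

Finally, the solution constructed above has $[u]_3\les D\rho^{-1}$. By \eqref{eq:sphere} it satisfies \eqref{eq:class} when $\varepsilon$ is small. The solutions obtained for the finitely many values $6\le n\le N$ therefore coincide. This completes the proof of Theorem~\ref{thm:null}.\qed

\section{The weak null condition model}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $l=n-4$, so that $l\ge\max(k,3)$, and write
\[
\pa_t\psi-P=\pa_t(\psi-U)+r^{-1}F\,\pa_t\chi .
\]
We estimate the first term by \eqref{eq:null:rem} and Lemma~\ref{lem:bilinear}. Since $r\pa_t\chi$ is a symbol, the second is $\les D_n\rho^{-2}\jq^{-\gamma}$ in the norm $[\,\cdot\,]_l$, by \eqref{eq:symbol} and \eqref{eq:Fsup}. As $\jq\le\rho$, we obtain
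\begin{equation}\label{eq:P}
[\pa_t\psi-P]_l\les D_n\rho^{-1-\gamma}\jq^{-1}.
\end{equation}
Also $[\pa_t\psi]_l\les D_n\rho^{-1}\jq^{-1}$. By \eqref{eq:prod}, the function $g=(\pa_t\psi)^2-P^2$ therefore satisfies
\[
r[g]_l\les D_n^2\rho^{-1-\gamma}\jq^{-2}.
\]
Corollary~\ref{cor:A}(i) with $(a,b)=(\gamma,2)$ gives $[Ag]_l\les D_n^2\rho^{-1-\gamma}$. Let $\varphi_G$ be the solution of Theorem~\ref{thm:hom} with radiation field $G$. Then $\varphi=\Psi+\varphi_G+Ag$ solves the equation and satisfies \eqref{eq:weak:rem}. Uniqueness follows from Lemma~\ref{lem:unique}.
\end{proof}

\section{Second order asymptotics}\label{sec:second}

We conclude by recovering the second order expansion of \cite{LS23} for the solution $u$ of Theorem~\ref{thm:null}. Let $D=D_N$ and $H=F+M\chi_e$. Set $\ell=(-1,\omega)$ and $BH=(0,\Omega_iH-\omega_iH)$, so that
\[
\pa(H/r)=r^{-1}\ell H'+r^{-2}BH .
\]
The second term of the expansion is $u_1=\chi F_1/r^2$, where
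\begin{equation}\label{eq:F1}
2F_1'=\triangle_\omega F-Q(\ell H',BH)-Q(BH,\ell H'),\qquad F_1(0,\omega)=0 .
\end{equation}
This is the transport equation of \cite[Section 6.3]{LS23}, with the wave zone cutoff set equal to $1$.

\begin{prop}\label{prop:second}
The remainder $v=u-U-u_1$ satisfies
\[
[v]_{N-3}\les D\rho^{-1-\gamma},\qquad e_{N-6}[v](t)\les D\jt^{-1/2-\gamma}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:Fsup} we have $\{H\}_{N-1}\les D$ and $\{H'\}_{N-2}\les D\jq^{-1}$. The proof of \eqref{eq:prod} applies also to $\{\,\cdot\,\}_{N-3}$. So \eqref{eq:F1}, and an integration in $q$, give
\begin{equation}\label{eq:F1bound}
\{F_1'\}_{N-3}\les D\jq^{-\gamma},\qquad\{F_1\}_{N-3}\les D\jq^{1-\gamma}.
\end{equation}
Hence $[u_1]_{N-3}\les D\rho^{-1-\gamma}$ by \eqref{eq:symbol}, and the first claim follows from \eqref{eq:null:rem}.

Let $E=Q(\pa U,\pa U)-\Box(U+u_1)$. We claim that $[E]_{N-6}\les D\rho^{-3-\gamma}$. Where $\jq\ge r/8$ we have $\jq\gtrsim\rho$, and each of the three terms of $E$ obeys this bound by Lemmas~\ref{lem:bilinear} and~\ref{lem:profile}. Where $\jq<r/8$ we have $U=H/r$ and
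\[
\Box(U+u_1)=r^{-3}(\triangle_\omega F-2F_1')+r^{-4}(2+\triangle_\omega)F_1 .
\]
There the $r^{-2}$ term of $E$ vanishes by the null condition, and the $r^{-3}$ term by \eqref{eq:F1}. What remains is $E=r^{-4}\big(Q(BH,BH)-(2+\triangle_\omega)F_1\big)$, and the claim follows from \eqref{eq:symbol} and \eqref{eq:F1bound}.

Now $\Box v=Q(\pa(u-U),\pa u)+Q(\pa U,\pa(u-U))+E$. By \eqref{eq:Qsphere} with $l=N-3$ and \eqref{eq:null:rem}, we get $[\Box v]_{N-6}\les D\rho^{-3-\gamma}$. Thus $\|\rho Z^I\Box v\|_{L^2(t>T)}\les D\langle T\rangle^{-\gamma}$ for $|I|\le N-6$. By Lemma~\ref{lem:unique} we have $v=A\Box v$. The second claim follows from \eqref{eq:energy} for $Z^Iv=A\widehat Z^I\Box v$, since $\rho\ge\langle T\rangle$ at time $T$.
\end{proof}

\begin{remark}
With Lemma~\ref{lem:slices} and \eqref{eq:sphere}, Proposition~\ref{prop:second} gives the energy, weighted $L^2$ and pointwise remainder estimates of \cite[Proposition 6.1]{LS23}.

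In \cite[Proposition 7.1]{LS23} the function $P$ is replaced by $P-\chi F_1'/r^2$, and a term $\chi G_1/r^2$ is subtracted from $\varphi$, where $2G_1'=\triangle_\omega G$ and $G_1(0,\omega)=0$. The first change preserves \eqref{eq:P}, by \eqref{eq:F1bound}, and \eqref{eq:P} is the only property of $P$ used in Section~\ref{sec:weak}. The second preserves \eqref{eq:weak:rem}, because $\{G_1\}_k\les\jq^{1-\gamma}\|G\|_{k+3,\gamma-1/2}$. So the estimates of that proposition follow as well.

We obtain the weighted $L^2$ decay of these remainders for $1/2<s<\gamma+1/2$. This includes the range $s\ge1$ in which the Morawetz estimate of \cite{LS23} is proved. The ranges printed in those two propositions also contain values $s\le1/2$, about which we make no claim.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DMWY} W.~Dai, H.~Mei, D.~Wei and S.~Yang, \emph{The Maxwell--Klein--Gordon equation with scattering data}, arXiv:2302.08732.

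\bibitem{F80} F.~G.~Friedlander, \emph{Radiation fields and hyperbolic scattering theory}, Math. Proc. Cambridge Philos. Soc. \textbf{88} (1980), 483--515.

\bibitem{He} L.~He, \emph{Scattering from infinity of the Maxwell Klein Gordon equations in Lorenz gauge}, arXiv:2012.10543.

\bibitem{HV} P.~Hintz and A.~Vasy, \emph{Stability of Minkowski space and polyhomogeneity of the metric}, Ann. PDE \textbf{6} (2020); arXiv:1711.00195.

\bibitem{H97} L.~H\"ormander, \emph{Lectures on nonlinear hyperbolic differential equations}, Springer, 1997.

\bibitem{J79} F.~John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. \textbf{28} (1979), 235--268.

\bibitem{KK} I.~Kadar and L.~Kehrberger, \emph{Scattering, polyhomogeneity and asymptotics for quasilinear wave equations from past to future null infinity}, arXiv:2501.09814.

\bibitem{LS23} H.~Lindblad and V.~Schlue, \emph{Scattering from infinity for semilinear wave equations satisfying the null condition or the weak null condition}, J. Hyperbolic Differ. Equ. \textbf{20} (2023); arXiv:1711.00822. Numbering refers to the arXiv version.

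\bibitem{LS25} H.~Lindblad and V.~Schlue, \emph{Scattering for wave equations with sources close to the light cone and prescribed radiation fields}, Pure Appl. Anal. \textbf{7} (2025), 865--926.

\bibitem{MNNO} S.~Machihara, M.~Nakamura, K.~Nakanishi and T.~Ozawa, \emph{Endpoint Strichartz estimates and global solutions for the nonlinear Dirac equation}, J. Funct. Anal. \textbf{219} (2005), 1--20.

\bibitem{O91} T.~Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. \textbf{139} (1991), 479--493.

\bibitem{Sogge} C.~D.~Sogge, \emph{Lectures on non-linear wave equations}, 2nd ed., International Press, 2008.

\bibitem{Yu} D.~Yu, \emph{Nontrivial global solutions to some quasilinear wave equations in three space dimensions}, arXiv:2204.12870.

\end{thebibliography}

\end{document}
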